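\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title{Infinite volume Gibbs states of the mean-field orthoplicial model
by a cavity computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The generalized mean-field orthoplicial model consists of $n$ real spins which
lie on the $\ell_1$-sphere of radius $n$ and are weighted by a function of their
mean. Koskinen proved that its infinite volume Gibbs state is an explicit convex
combination of product states. We give a short and self-contained proof of this
theorem, including the weights and maximizers of any finite type. Removing
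finitely many spins leaves a smaller $\ell_1$-sphere, so every marginal density
is a ratio of two one-dimensional integrals, and one Laplace asymptotic evaluates
both. The proof needs no large deviations theory, relative entropy,
log-concavity, or equivalence of ensembles, and it gives convergence of the
marginals in total variation.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

This paper gives an elementary computation of the large $n$-limit of
\begin{align}\label{eq:formal}
\mu_n^g[f] = \frac{1}{Q_n(g)} \int_{\mathbb{R}^n} d\phi\ e^{n g(\overline{\phi})}\,
\delta\left(\sum_{i=1}^n |\phi_i| - n\right) f(\phi),
\qquad \overline{\phi} := \frac1n \sum_{i=1}^n \phi_i .
\end{align}
Here the interaction function $g : [-1,1] \to \mathbb{R}$ is continuous, $f$ is a
bounded function of finitely many spins, and $Q_n(g)$ is the normalization. We
call $\overline{\phi}$ the magnetization, $\mu_n^g$ the finite volume Gibbs state,
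and its limit the infinite volume Gibbs state.

The model was introduced by Koskinen \cite{Koskinen} as an $\ell_1$ counterpart of
the mean-field spherical model \cite{KastnerSchnetz}. The main theorem of that
work, \cite[Theorem 3.3.6]{Koskinen}, concerns smooth $g$ for which the sum of $g$
and an explicit entropy has finitely many maximizers, all interior and of finite
type. It identifies the limit as a convex combination of product states, indexed
by the flattest maximizers, and it gives the weights. We prove this result as
Theorem \ref{thm:main}, with smoothness assumed only near the maximizers.

The proof in \cite{Koskinen} conditions on the magnetization and then has two
parts. The first shows that the conditioned measures converge locally uniformly
to product states. It uses relative entropy, Lorentzian polynomials, convex
duality, and the G\"artner--Ellis theorem. The second finds the law of the
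magnetization. It uses a large deviations principle, a product of Bessel
functions, and Laplace's method in three variables.

Our argument makes the first part unnecessary. Given $r$ of the spins, the other
$n-r$ form a rescaled copy of the same $\ell_1$-sphere in lower dimension. The
marginal density of the $r$ spins is therefore an integral against the law of the
magnetization of a uniform point (Lemma \ref{lem:marginal}), and the product
states arise from the mean value theorem applied to $g$. The second part also
becomes shorter. The density of the magnetization is a single angular integral,
which gives its asymptotics and an integrable bound on the whole interval at once
(Lemma \ref{lem:density}). One Laplace asymptotic (Lemma \ref{lem:laplace}) then
produces the weights and the product states together.

The closest earlier work is \cite{Koskinen}, and I know of no other proof of the
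theorem. The finite sum \eqref{eq:sum} is, up to normalization, the microcanonical
partition function of that paper, and the plan of finding the weights from an
exact integral representation is also taken from there. The notion of type is due
to Ellis and Newman \cite{EllisNewman}. Splitting off finitely many spins is the
cavity method of spin glass theory, see \cite{Talagrand}, and see \cite{MRS} for a
recent use of it to study marginals in total variation. For $g=0$, our marginal
formula is the classical one for the simplex, see Diaconis and Freedman
\cite{DiaconisFreedman}. The circle of integration in Section \ref{sec:density} is
the usual saddle point choice \cite{Daniels}, and the resulting formula is a
variant of Laplace's integral for the Legendre polynomials \cite{Szego}. Indeed,
\eqref{eq:sum} is a rescaled Narayana polynomial, see \cite{MansourSun} for the
connection between the two families and \cite[Section 5]{Nevskii} for Legendre
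polynomials as volumes of related polytopes. On other $\ell_p$-spheres, quadratic
mean-field interactions are studied by Dey and Kim \cite{DeyKim}, and conditional
limit theorems by Kim and Ramanan \cite{KimRamanan}. No result from these works is
assumed in the proofs below.

\subsection{Reading guide}

Section \ref{sec:heuristics} fixes the notation and explains the mechanism.
Section \ref{sec:main} states three lemmas, deduces the theorem from them, and
compares it with the formulation in \cite{Koskinen}. The lemmas are proved in
Section \ref{sec:proofs}.

\section{Heuristics}\label{sec:heuristics}

The $\ell_1$-sphere of radius $n$ in $\mathbb{R}^n$ consists of $2^n$ congruent
simplices. Let $\lambda_n$ be its normalized surface measure, and let
$\lambda_n[\,\cdot\,]$ denote expectation. The gradient of the constraint in
\eqref{eq:formal} has the same length on every simplex, so the precise meaning of
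\eqref{eq:formal} is
\begin{align}\label{eq:gibbs}
\mu_n^g[f] := \frac{\lambda_n\big[e^{n g(\overline{\phi})} f(\phi)\big]}
{\lambda_n\big[e^{n g(\overline{\phi})}\big]} .
\end{align}
We say that $\mu_n^g$ converges weakly to a probability measure on
$\mathbb{R}^{\mathbb{N}}$ if the expectations of all bounded continuous functions
of finitely many spins converge.

For $m \in [-1,1]$, put
\begin{align*}
R(m) := \sqrt{1-m^2}, \qquad q(m) := 1 + R(m), \qquad
s(m) := 1 + \ln q(m), \qquad \psi^g(m) := g(m) + s(m),
\end{align*}
and for $m \in (-1,1)$, put
\begin{align*}
w(m) := q(m)^{-1/2} R(m)^{-3/2}, \qquad
\beta(m) := -\frac{m}{R(m)q(m)}, \qquad \mu(m) := \frac{1}{R(m)} .
\end{align*}
We often omit the argument $m$. Note that $w \leq (1-m^2)^{-3/4}$ is integrable on
$(-1,1)$, and that $|\beta| < \mu$. From $m^2 = (1-R)q$ and $q^2 - m^2 = 2Rq$, we
get
\begin{align}\label{eq:identities}
s' = \beta, \qquad 1 - m\beta = \mu, \qquad
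\int_{\mathbb{R}} dt\ e^{-\beta t - \mu|t|}
= \frac{Rq}{q-m} + \frac{Rq}{q+m} = q .
\end{align}
Let $\eta_m$ be the product state on $\mathbb{R}^{\mathbb{N}}$ whose one-site
density is $q(m)^{-1} e^{-\beta(m)t - \mu(m)|t|}$.

To see why these states appear, fix $r$ spins with sum $a$ and $\ell_1$-norm $b$.
The others lie on a sphere of radius $n-b$, which reduces their available volume
by a factor close to $e^{-b}$. If their magnetization, after rescaling to the
standard radius, is $m$, then the total magnetization is $m + (a-bm)/n$. The fixed
spins thus receive the approximate weight
\begin{align*}
e^{-b}\, e^{g'(m)(a - bm)} .
\end{align*}
The density of $m$ under the uniform measure turns out to be approximately
proportional to $w(m) e^{n s(m)}$. With the interaction, $m$ should therefore
concentrate at the maximizers of $\psi^g$. There $g' = -\beta$, and by
\eqref{eq:identities} the weight above is $e^{-\beta a - \mu b}$, which is
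proportional to the marginal density of $\eta_m$.

The last paragraph is only motivation. The three lemmas that follow replace its
approximations by precise statements.

\section{Main results}\label{sec:main}

Throughout, $g$ is continuous on $[-1,1]$.

\subsection{Finite volume marginals and the density of the magnetization}

For an integer $r \geq 0$, real numbers $|a| \leq b$, and $n > \max\{r,b\}$, define
the cavity integral
\begin{align}\label{eq:cavity}
J_n(r,a,b) := \lambda_{n-r}\left[\exp\left(n\, g\left(\overline{\phi}
+ \frac{a - b\overline{\phi}}{n}\right)\right)\right],
\end{align}
where $\overline{\phi}$ is now the mean of $n-r$ spins. The argument of $g$ equals
$a/n + (1-b/n)\overline{\phi}$, so it lies in $[-1,1]$. The denominator of
\eqref{eq:gibbs} is $J_n(0,0,0)$.

\begin{lemma}\label{lem:marginal}
Let $1 \leq r \leq n-2$. For $x \in \mathbb{R}^r$, write $a := \sum_i x_i$ and
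$b := \sum_i |x_i|$. Under $\mu_n^g$, the vector $(\phi_1,\dots,\phi_r)$ has the
density
\begin{align*}
p_n(x) = \frac{(n-1)!}{(n-r-1)!\,(2n)^r}\left(1 - \frac bn\right)^{n-r-1}
\frac{J_n(r,a,b)}{J_n(0,0,0)}
\end{align*}
for $b < n$, and $p_n(x) = 0$ otherwise.
\end{lemma}

The proof, see Section \ref{sec:uniform}, is the computation of the volume of a
simplex. To evaluate $J_n$, we need only the law of one real random variable.

\begin{lemma}\label{lem:density}
For $n \geq 4$, the law of $\overline{\phi}$ under $\lambda_n$ consists of atoms of
mass $2^{-n}$ at $\pm 1$ and a density on $(-1,1)$ of the form
\begin{align*}
d_n(m) = \sqrt{n}\left(\frac{q(m)}{2}\right)^n w(m)\, K_n(m),
\qquad 0 \leq K_n \leq 1 .
\end{align*}
Moreover, $K_n(m_n) \to (2\pi)^{-1/2}$ whenever $m_n \to m \in (-1,1)$.
\end{lemma}

The proof, see Section \ref{sec:density}, writes $d_n$ as the constant term of a
Laurent polynomial and averages this polynomial over a circle.

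\subsection{Weights and classification of the infinite volume Gibbs state}

Let $M^*$ be the set of global maximizers of $\psi^g$ on $[-1,1]$.

\begin{definition}
A point $m^* \in M^* \cap (-1,1)$ has \emph{type} $k(m^*) = \ell \in \mathbb{N}$ if
$g$ is $C^{2\ell}$ near $m^*$, the derivatives of $\psi^g$ of orders
$1,\dots,2\ell-1$ vanish at $m^*$, and
\begin{align*}
D(m^*) := -\partial^{2\ell}[\psi^g](m^*) > 0 .
\end{align*}
We call $g$ \emph{admissible} if $M^*$ is a finite subset of $(-1,1)$ and each of
its points has a finite type. In that case, $k$ denotes the largest type,
$M^*_\infty$ denotes the set of maximizers of type $k$, and
\begin{align*}
W(m) := \frac{w(m)}{D(m)^{1/(2k)}}, \qquad m \in M^*_\infty .
\end{align*}
\end{definition}

Put $\Lambda := \max_{[-1,1]} (e^{g} q/2)$ and
$A_\ell := \int_{\mathbb{R}} dt\ e^{-t^{2\ell}/(2\ell)!}$.

\begin{lemma}\label{lem:laplace}
Let $g$ be admissible. For every fixed integer $r \geq 0$ and fixed $|a| \leq b$,
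\begin{align*}
\lim_{n\to\infty} \frac{n^{1/(2k)} J_n(r,a,b)}{\sqrt{n}\,\Lambda^n}
= \frac{A_k}{\sqrt{2\pi}} \sum_{m \in M^*_\infty} W(m)
\left(\frac{2}{q(m)}\right)^{r} e^{g'(m)(a - bm)} .
\end{align*}
\end{lemma}

The proof, see Section \ref{sec:laplace}, is Laplace's method in one variable. We
can now state and prove the classification.

\begin{theorem}\label{thm:main}
Let $g$ be admissible. Then
\begin{align*}
\lim_{n\to\infty} \mu_n^g
= \left(\sum_{m \in M^*_\infty} W(m)\right)^{-1} \sum_{m \in M^*_\infty} W(m)\, \eta_m
\end{align*}
weakly. In fact, the marginal on each finite index set converges in total
variation.
\end{theorem}

\begin{proof}
It suffices to treat the index sets $\{1,\dots,r\}$. Fix $x \in \mathbb{R}^r$. In
Lemma \ref{lem:marginal}, the factor in front of the ratio tends to
$2^{-r}e^{-b}$. Applying Lemma \ref{lem:laplace} to the numerator and to the
denominator gives
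\begin{align*}
\lim_{n\to\infty} p_n(x) = p(x) := \left(\sum_{m \in M^*_\infty} W(m)\right)^{-1}
\sum_{m \in M^*_\infty} W(m)\, q(m)^{-r} e^{g'(m)a - (1 + m g'(m))b} .
\end{align*}
At a maximizer, $g'(m) = -s'(m)$. By \eqref{eq:identities}, the exponent is
therefore $-\beta(m)a - \mu(m)b$, and $p$ is the marginal density of the asserted
limit. Since $p_n$ and $p$ are probability densities, dominated convergence gives
$\int |p_n - p| = 2\int (p - p_n)_+ \to 0$, as in Scheff\'e's lemma.
\end{proof}

Let us check that this is the whole of \cite[Theorem 3.3.6]{Koskinen}. Every $g$
allowed there is admissible. The functions denoted there by $s(m,1)$,
$\beta(m,1)$, and $\mu(m,1)$ simplify to our $s$, $\beta$, and $\mu$, so the
product states are our $\eta_m$. The weights derived there are
$C^k(m)/D(m)^{1/(2k)}$, where, with $u := \sqrt{(1+m)/2}$ and
$v := \sqrt{(1-m)/2}$,
\begin{align*}
C^k(m) = \frac{e^{-s(m)}}{R(m)} \int_{\mathbb{R}^3} d\theta_1\, d\theta_2\, dt\
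\exp\left(-\frac{u\theta_1^2 + v\theta_2^2}{u+v} - \frac{t^{2k}}{(2k)!}\right)
= \frac{\sqrt{2}\,\pi A_k}{e}\, w(m) .
\end{align*}
The last equality uses $(u+v)^2 = q$ and $2uv = R$. Hence the normalized weights
agree.

Two details of the printed text of \cite{Koskinen} deserve mention. First, the
display in its Theorem 3.3.6 omits the exponent $1/(2k)$ on $D(m)$. This is a
misprint: the exponent is present in the formula for the weights just before that
theorem, and Theorem \ref{thm:main} confirms it. Second, the mixture formula in
its Section 3.1 gives an extra factor $n$ to the two faces on which
$\overline{\phi} = \pm 1$. The proof of Lemma \ref{lem:laplace} shows that these
faces have exponentially small probability under $\mu_n^g$, so this factor does
not affect the limit.

\section{Intermediate results and proofs}\label{sec:proofs}

\subsection{The uniform measure on the orthoplex}\label{sec:uniform}

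Under $\lambda_n$, the signs of the spins are independent and fair. They are also
independent of the numbers $y_i := |\phi_i|/n$, which form a uniform point of the
simplex $\{y_i \geq 0,\ \sum_{i=1}^n y_i = 1\}$. That is, $(y_1,\dots,y_{n-1})$ has
the constant density $(n-1)!$ on $\{y_i \geq 0,\ \sum_{i<n} y_i \leq 1\}$.

Equivalently, the $y_i$ are the spacings formed by $n-1$ independent uniform
points in $[0,1]$. By symmetry, the sum of any $j$ of them, where
$1 \leq j \leq n-1$, is distributed as the $j$th smallest of these points. It
therefore has the beta density
\begin{align}\label{eq:beta}
(n-1)\binom{n-2}{j-1} y^{j-1}(1-y)^{n-1-j}, \qquad 0 < y < 1 .
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:marginal}]
Fixing $(\phi_1,\dots,\phi_r) = x$ with $b<n$ confines $(y_{r+1},\dots,y_{n-1})$ to
a simplex of volume $(1-b/n)^{n-r-1}/(n-r-1)!$. The signs and the scaling
$|\phi_i| = n y_i$ contribute a factor $(2n)^{-r}$. Thus the density of $x$ under
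$\lambda_n$ is
\begin{align*}
\frac{(n-1)!}{(n-r-1)!\,(2n)^r}\left(1 - \frac bn\right)^{n-r-1} .
\end{align*}
Given $x$, the other spins are uniform on the $\ell_1$-sphere of radius $n-b$ in
$\mathbb{R}^{n-r}$. They can be written as $\frac{n-b}{n-r}\phi'$, where $\phi'$
has law $\lambda_{n-r}$, and then $n\overline{\phi} = a + (n-b)\overline{\phi'}$.
The conditional expectation of $e^{ng(\overline{\phi})}$ given $x$ is therefore
$J_n(r,a,b)$, and the claim follows from \eqref{eq:gibbs}.
\end{proof}

\subsection{Integral representation of the density}\label{sec:density}

\begin{proof}[Proof of Lemma \ref{lem:density}]
The number $j$ of positive spins is binomial with parameters $n$ and $1/2$. The
values $j = 0$ and $j = n$ give the two atoms. For the other values,
$(1+\overline{\phi})/2$ is the sum of the $y_i$ over the positive spins. With
$y := (1+m)/2$, formula \eqref{eq:beta} gives $d_n(m) = (n-1)2^{-n-1}S$, where
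\begin{align}\label{eq:sum}
S := \sum_{j=1}^{n-1}\binom nj \binom{n-2}{j-1} y^{j-1}(1-y)^{n-1-j} .
\end{align}
By the binomial theorem, $S$ is the constant term of the Laurent polynomial
\begin{align*}
\frac{(1+z)^n}{z}\left(1 - y + \frac yz\right)^{n-2}
= \left(z + 2 + \frac1z\right)\left(1 + (1-y)z + \frac yz\right)^{n-2} .
\end{align*}
So $S$ is the mean of this function over the circle
$z = \sqrt{y/(1-y)}\, e^{i\theta}$. Since $2\sqrt{y(1-y)} = R$, on this circle the
second factor is the real number $(1 + R\cos\theta)^{n-2}$, and the first factor
has real part $2(R + \cos\theta)/R$. Hence
\begin{align}\label{eq:exact}
d_n(m) = \frac{n-1}{2^n \pi R}\int_0^\pi d\theta\
(R + \cos\theta)(1 + R\cos\theta)^{n-2} .
\end{align}

Put $\tau := R/q \in (0,1/2]$, so that
$1 + R\cos\theta = q\,(1 - \tau(1-\cos\theta))$ and $w = 1/(qR\sqrt{\tau})$.
Substituting $\theta = t/\sqrt{n\tau}$ in \eqref{eq:exact} gives the asserted form
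of $d_n$, with
\begin{align*}
K_n(m) = \frac{n-1}{\pi n}\int_0^{\pi\sqrt{n\tau}} dt\
\frac{R + \cos\theta}{R + 1}\,\big(1 - \tau(1 - \cos\theta)\big)^{n-2} .
\end{align*}
On $[0,\pi]$ we have $1 - \cos\theta \geq 2\theta^2/\pi^2$, and so
\begin{align*}
0 \leq 1 - \tau(1-\cos\theta) \leq e^{-2t^2/(\pi^2 n)} .
\end{align*}
As $n - 2 \geq n/2$, the integrand is at most $e^{-t^2/\pi^2}$ in absolute value.
This gives $K_n \leq \sqrt{\pi}/2 < 1$, and $K_n \geq 0$ because $d_n \geq 0$.

If $m_n \to m \in (-1,1)$, then $\tau(m_n)$ has a positive limit. For fixed $t$,
we then have $\theta \to 0$ and $n\tau(1-\cos\theta) \to t^2/2$. By dominated
convergence,
\[
K_n(m_n) \to \frac1\pi\int_0^\infty dt\ e^{-t^2/2} = (2\pi)^{-1/2}. \qedhere
\]
\end{proof}

\subsection{Asymptotics of the cavity integrals}\label{sec:laplace}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
Put $I := \max\psi^g - \psi^g$, so that $e^g q/2 = \Lambda e^{-I}$, and put
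\begin{align*}
\Delta_n(m) := n\left(g\left(m + \frac{a-bm}{n}\right) - g(m)\right), \qquad
F_n := \sqrt{1 - \frac rn}\left(\frac 2q\right)^r K_{n-r}\, e^{\Delta_n} .
\end{align*}
Inserting Lemma \ref{lem:density} for $n-r$ spins into \eqref{eq:cavity}, and using
$q(\pm1) = 1$, we get for large $n$
\begin{align}\label{eq:split}
\frac{J_n(r,a,b)}{\sqrt{n}\,\Lambda^n}
= \int_{-1}^1 dm\ e^{-nI(m)} F_n(m) w(m)
+ \frac{2^r}{\sqrt{n}}\sum_{m = \pm1} e^{-nI(m) + \Delta_n(m)} .
\end{align}
By Taylor's theorem, there are $\delta, \varepsilon > 0$ with the following
properties. The intervals $U(m^*) := [m^*-\delta, m^*+\delta]$, $m^* \in M^*$, are
disjoint subsets of $(-1,1)$, the function $g$ is $C^1$ in a neighbourhood of each
of them, and
\begin{align}\label{eq:lower}
I(m) \geq \varepsilon\,(m - m^*)^{2k(m^*)}, \qquad m \in U(m^*) .
\end{align}

Outside these intervals, $I \geq c$ for some $c>0$, by continuity and compactness.
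Since $g$ is uniformly continuous and $|a - bm| \leq 2b$, we have
$\sup_m |\Delta_n(m)| = o(n)$. Also $0 \leq F_n \leq 2^r e^{\Delta_n}$, and $w$ is
integrable. The atoms and the part of the integral outside the intervals thus
contribute at most $e^{-cn + o(n)}$ to \eqref{eq:split}.

Now fix $m^* \in M^*$, and let $\ell := k(m^*)$. For large $n$ and
$m \in U(m^*)$, the mean value theorem gives $\Delta_n(m) = g'(\xi)(a - bm)$ with
$|\xi - m| \leq 2b/n$. So $F_n w$ is bounded on $U(m^*)$, uniformly for large $n$.
Together with Lemma \ref{lem:density}, the same formula shows that
\begin{align*}
F_n(m_n) \to F(m^*) := \frac{1}{\sqrt{2\pi}}\left(\frac{2}{q(m^*)}\right)^r
e^{g'(m^*)(a - bm^*)} \qquad \text{whenever } m_n \to m^* .
\end{align*}
Substitute $m = m^* + t\,n^{-1/(2\ell)}$. For fixed $t$, Taylor's theorem gives
$nI(m) \to D(m^*)t^{2\ell}/(2\ell)!$, while $nI(m) \geq \varepsilon t^{2\ell}$ on
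the domain of integration by \eqref{eq:lower}. By dominated convergence,
\begin{align*}
\lim_{n\to\infty} n^{1/(2\ell)}\int_{U(m^*)} dm\ e^{-nI(m)}F_n(m)w(m)
= \frac{A_\ell\, F(m^*)\, w(m^*)}{D(m^*)^{1/(2\ell)}} .
\end{align*}
Finally, multiply \eqref{eq:split} by $n^{1/(2k)}$. The maximizers of type
$\ell < k$ contribute $O(n^{1/(2k) - 1/(2\ell)})$, which tends to zero, and those
of type $k$ give the asserted limit.
\end{proof}

\end{document}
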